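# A one-page proof that higher-order regular languages form a cartesian closed fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melliès and Moreau proved that the regular languages of simply typed λ-terms form a cartesian closed fibration. One of their proofs uses Frobenius reciprocity and a colimit of fibrations. The other uses Stone duality and the profinite λ-calculus. We prove the theorem directly from the definitions. An arrow language $K\Rightarrow L$ is an intersection of inverse images of $L$, so any finite model that recognizes $L$ also recognizes $K\Rightarrow L$, even when $K$ is not regular. Different models need to be compared only for binary products, and a short calculation with a retraction does this.

## 1. The theorem

Types are generated by $A,B::=o\mid 1\mid A\times B\mid A\Rightarrow B$. Let $\mathrm{Tm}(A)$ be the set of closed λ-terms of type $A$ modulo βη. The free cartesian closed category $\mathbf{Lam}$ has the types as objects, and $\mathbf{Lam}(A,B)=\mathrm{Tm}(A\Rightarrow B)$.

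For a finite set $Q$, let $[\![A]\!]_Q$ be the standard interpretation of $A$: the type $o$ denotes $Q$, and $1,\times,\Rightarrow$ denote a singleton, the cartesian product and the full function set. A term $t$ has a value $[\![t]\!]_Q\,\rho$ in each environment $\rho$, invariant under βη. We omit $\rho$ for closed terms.

A *language of type $A$* is a subset $L\subseteq\mathrm{Tm}(A)$. Following Salvati [9], it is *$Q$-regular* if
$$L=\{M\in\mathrm{Tm}(A): [\![M]\!]_Q\in F\}$$
for some *accepting set* $F\subseteq[\![A]\!]_Q$. It is *regular* if it is $Q$-regular for some finite $Q$.

For languages $K\subseteq \mathrm{Tm}(A)$ and $L\subseteq\mathrm{Tm}(B)$, and for $f\in\mathbf{Lam}(A,B)$, put
$$
\begin{aligned}
f^{-1}L&=\{M\in\mathrm{Tm}(A): fM\in L\},\\
K\times L&=\{(M,N): M\in K,\ N\in L\},\\
K\Rightarrow L&=\{g\in\mathrm{Tm}(A\Rightarrow B): gM\in L\text{ for all }M\in K\}.
\end{aligned}
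$$
The objects of the category $\mathbf{Reg}$ are the pairs $(A,K)$ with $K$ regular of type $A$. Its morphisms $(A,K)\to(B,L)$ are the $f\in\mathbf{Lam}(A,B)$ that send $K$ into $L$. The functor $p:\mathbf{Reg}\to\mathbf{Lam}$ forgets the language.

**Theorem** (Melliès–Moreau [6, Theorem C]). *The functor $p$ is a cartesian closed fibration: it is a Grothendieck fibration, $\mathbf{Reg}$ is cartesian closed, and $p$ preserves the cartesian closed structure strictly. Reindexing, products and exponentials are given by $f^{-1}L$, $K\times L$ and $K\Rightarrow L$.*

## 2. Previous proofs and what is new

Salvati [9] proved that regular languages are closed under intersection, using intersection types. Van Gool, Melliès and Moreau [5] obtain this from a *comparison lemma*: enlarging $Q$ preserves $Q$-regularity. They use logical relations that are partial surjections, a technique going back to Friedman [2].

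The proofs of the theorem known to me are the two in [6]. Section numbers refer to its arXiv version.

- **The fibrational proof** (§§2–4) builds a cartesian closed bifibration for each $Q$ by a change-of-base theorem. It imports the comparison lemma from [7, Proposition 5.5.2] and constructs reflective adjunctions between these bifibrations. Frobenius reciprocity shows that the right adjoints preserve exponentials, and the theorem follows by taking a colimit.
- **The topological proof** (§§5–6) starts from the spaces of profinite λ-terms of [5], which are the Stone duals of the Boolean algebras of regular languages. It uses the fact that this construction preserves products [7, Proposition 8.1.8], the openness of projections between Stone spaces, and two results of Hermida on fibrations with simple products.

The contribution of this note is a proof that needs none of these constructions. It rests on two identities:
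$$
K\Rightarrow L=\bigcap_{M\in K}(\lambda g.\,gM)^{-1}L,
\qquad\qquad
K\times L=\pi_1^{-1}K\cap\pi_2^{-1}L. \tag{$*$}
$$
The first intersection may be infinite, but all its members are recognized by the model that recognizes $L$. Thus exponentials, which are the reason for the machinery in both earlier proofs, require no change of model. The argument also removes the hypothesis of [6] that $K$ be regular, both for arrow languages and for Brzozowski residuals (Section 4).

The comparison lemma is used once, for the second intersection. We prove it by an equational calculation, without logical relations. The only auxiliary fact is the textbook existence of β-normal forms, whose short proof is recalled in the appendix.

The underlying techniques are classical. The first identity is the higher-order form of the argument that a quotient of a regular word language by an arbitrary language is regular. The maps $\uparrow,\downarrow$ below are Scott's lifting of a retraction to function spaces [10]. Maps of this shape occur in normalization by evaluation [1] and, together with logical relations, in the squeezing construction of Moreau and Nguyễn [8]. The induction on normal forms is in the spirit of the dinaturality theorem of Girard, Scedrov and Scott [4].

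## 3. The proof

**Lemma 1.** *For fixed $Q$, the $Q$-regular languages are closed under complements, arbitrary intersections and inverse images.*

*Proof.* For complements and intersections, apply the same operation to the accepting sets. If $F$ is an accepting set for $L$, then $[\![f]\!]_Q^{-1}(F)$ is one for $f^{-1}L$, because $[\![fM]\!]_Q=[\![f]\!]_Q([\![M]\!]_Q)$. ∎

**Lemma 2** (comparison). *If $|P|\le|Q|$, then every $P$-regular language is $Q$-regular.*

*Proof.* If $P=\varnothing$, each $[\![A]\!]_P$ has at most one element. A $P$-regular language is then empty or total, hence $Q$-regular.

Otherwise, choose maps $\uparrow:P\to Q$ and $\downarrow:Q\to P$ with ${\downarrow}{\uparrow}=\mathrm{id}$. Extend them to maps $\uparrow:[\![A]\!]_P\to[\![A]\!]_Q$ and $\downarrow:[\![A]\!]_Q\to[\![A]\!]_P$ at every type: trivially at $1$, componentwise at products, and at arrow types by
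$$
{\uparrow} f={\uparrow}\circ f\circ{\downarrow},\qquad {\downarrow} g={\downarrow}\circ g\circ{\uparrow}.
$$
Each clause preserves the equation ${\downarrow}{\uparrow}=\mathrm{id}$, so it holds at every type. We show that
$$
{\downarrow}[\![M]\!]_Q=[\![M]\!]_P\quad\text{for every closed term }M.
$$
This suffices, since an accepting set $F$ over $P$ can then be replaced by ${\downarrow}^{-1}(F)$.

We may take $M$ to be β-normal. Normal terms $v$ and neutral terms $n$ are generated by
$$
n::=x\mid n\,v\mid\pi_i n,\qquad v::=n\mid\lambda x.v\mid(v,v')\mid().
$$
For an environment $\rho$ over $P$, abbreviate $t_P=[\![t]\!]_P\,\rho$ and $t_Q=[\![t]\!]_Q({\uparrow}\rho)$, where ${\uparrow}\rho$ sends $x$ to ${\uparrow}(\rho(x))$. We prove by induction on the grammar that, for all $\rho$,
$$
n_Q={\uparrow} n_P\qquad\text{and}\qquad{\downarrow} v_Q=v_P .
$$

- *Variable:* $x_Q={\uparrow} x_P$ by definition.
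- *Application:* $(nv)_Q=({\uparrow} n_P)(v_Q)={\uparrow}\big(n_P({\downarrow} v_Q)\big)={\uparrow}\big(n_P(v_P)\big)$.
- *Projection:* $(\pi_i n)_Q=\pi_i({\uparrow} n_P)={\uparrow}(\pi_i n_P)$.
- *Neutral term as a normal term:* ${\downarrow} n_Q={\downarrow}{\uparrow} n_P=n_P$.
- *Abstraction:* for each argument $a$, the induction hypothesis at $\rho'=\rho[x\mapsto a]$ gives
$$\big({\downarrow}(\lambda x.v)_Q\big)(a)={\downarrow}\big([\![v]\!]_Q({\uparrow}\rho')\big)=[\![v]\!]_P\,\rho'=(\lambda x.v)_P(a).$$
- *Pair and unit:* ${\downarrow}(v_Q,v'_Q)=({\downarrow} v_Q,{\downarrow} v'_Q)=(v_P,v'_P)$, and $[\![1]\!]_P$ is a singleton.

Taking $v=M$ finishes the proof. ∎

**Proof of the theorem.** The first identity in $(*)$ holds by β-conversion. The second holds because every term $M$ of product type equals $(\pi_1M,\pi_2M)$.

Let $K$ and $L$ be regular. By Lemma 1 and $(*)$, the languages $f^{-1}L$ and $K\Rightarrow L$ are regular. By Lemma 2, $K$ and $L$ are $Q$-regular for a common $Q$, so Lemma 1 and $(*)$ show that $K\times L$ is regular. The total language $\mathrm{Tm}(1)$ is regular as well.

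It remains to check the universal properties. Write $g:H\to L$ when the morphism $g$ of $\mathbf{Lam}$ sends $H$ into $L$, and write $\Lambda h$ for the currying of $h$. For every regular $H$ and all morphisms of the appropriate types, the definitions give
$$
\begin{aligned}
g:H\to f^{-1}L&\iff f\circ g:H\to L,\\
\langle g,h\rangle:H\to K\times L&\iff g:H\to K\ \text{ and }\ h:H\to L,\\
\Lambda h:H\to(K\Rightarrow L)&\iff h:H\times K\to L.
\end{aligned}
$$
In the last line, both sides say that $h(M,N)\in L$ for all $M\in H$ and $N\in K$.

Since $p$ is faithful, the first line says that $f:f^{-1}L\to L$ is a cartesian lifting of $f$. So $p$ is a fibration. The unique morphism to $1$ sends $H$ into $\mathrm{Tm}(1)$, so $(1,\mathrm{Tm}(1))$ is terminal. The other two lines say that the natural pairing and currying bijections of $\mathbf{Lam}$ restrict to the hom-sets of $\mathbf{Reg}$. Hence $\mathbf{Reg}$ is cartesian closed, with the same underlying types, projections and evaluation maps as $\mathbf{Lam}$. That is, $p$ preserves the structure strictly. ∎

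## 4. Further consequences

The same argument gives an exact criterion for arrow and product languages to be recognized by a given model.

**Proposition 3.** *Let $K\subseteq\mathrm{Tm}(A)$ and $L\subseteq\mathrm{Tm}(B)$ be arbitrary languages, and let $Q$ be a finite set.*

1. *If $K\neq\varnothing$, then $K\Rightarrow L$ is $Q$-regular if and only if $L$ is. If $K=\varnothing$, then $K\Rightarrow L$ is total.*
2. *If $K,L\ne\varnothing$, then $K\times L$ is $Q$-regular if and only if both $K$ and $L$ are.*

*Proof.* The "if" directions follow from $(*)$ and Lemma 1. For the converses, apply Lemma 1 to
$$
L=(\lambda y.\lambda x.y)^{-1}(K\Rightarrow L),\qquad K=(\lambda x.(x,N))^{-1}(K\times L).
$$
The first equation holds when $K\neq\varnothing$, and the second for any $N\in L$. The second factor of the product is treated symmetrically. ∎

**Brzozowski residuals.** Let $m\in\mathbf{Lam}(A\times B,C)$ and let $L\subseteq \mathrm{Tm}(C)$ be $Q$-regular. For every $K\subseteq\mathrm{Tm}(A)$, regular or not, the residual
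$$
K\backslash L=\{N: m(M,N)\in L\text{ for all }M\in K\}=\bigcap_{M\in K}(\lambda y.\,m(M,y))^{-1}L
$$
is $Q$-regular by Lemma 1. In particular, $L$ has only finitely many residuals along $m$. The same holds for right residuals.

**Fibrewise structure and quantifiers.** The topological proof in [6] also yields cartesian closed fibres and simple products. Both follow here too. By Lemmas 1 and 2, each fibre is a Boolean algebra of sets, hence cartesian closed, and inverse images preserve the Boolean operations. For regular $L\subseteq\mathrm{Tm}(A\times B)$, the language
$$
\forall L=\bigcap_{N\in\mathrm{Tm}(B)}(\lambda x.(x,N))^{-1}L
$$
is regular by Lemma 1. We have $\pi_1^{-1}H\subseteq L$ if and only if $H\subseteq\forall L$, so $\forall$ is right adjoint to $\pi_1^{-1}$. The Beck–Chevalley equation $u^{-1}\forall L=\forall\big((u\times\mathrm{id})^{-1}L\big)$ holds because both sides consist of the terms $M$ with $(uM,N)\in L$ for all $N$.

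## Appendix: existence of normal forms

This is Turing's classical argument; see [3, Chapter 4]. The *degree* of a redex $(\lambda x.t)u$ or $\pi_i(t,u)$ is the size of the type of $\lambda x.t$ or $(t,u)$, respectively. Contract a redex of maximal degree $d$ that contains no other redex of degree $d$. No redex of degree $d$ is copied. A new redex can arise only where the substituted argument or the contractum is applied or projected, and the types of these terms have size less than $d$. So the pair (maximal degree, number of redexes of that degree) decreases lexicographically, and we reach a term with no redex.

In such a term, a subterm that is applied or projected cannot be an abstraction, a pair or $()$, since each case is either a redex or ill-typed. The term therefore belongs to the grammar used in Lemma 2.
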